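\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\Ga{\mathbb{G}_a}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\Pic{\mathrm{Pic}}
\def\NS{\mathrm{NS}}
\def\Xss{X^{\rm ss}}
\def\Xaff{X^{\rm aff}}
\def\quot{/\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\def\pre{\noindent{\bf Proof : }}
\def\carre{\hfill$\square$\par\medskip}
\def\rem{\medskip\noindent{\bf Remark : }}
\def\defi{\medskip\noindent{\bf Definition }}

\begin{document}
\begin{center}
{\large\bf The GIT-fan of an arbitrary group action}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\noindent{\bf Introduction}
\medskip

Let an algebraic group $G$ act on a variety $X$ over an algebraically closed
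field $k$ of any characteristic. For a $G$-linearized line bundle $L$, put
$$
\Xss(L)=\bigcup_{n>0}\ \bigcup_{\sigma\in\Gamma(X,L^{\otimes n})^G}X_\sigma,
\qquad X_\sigma=\{x\in X:\sigma(x)\neq0\}.
$$
We call $L$ {\it effective} if this set is not empty. Effective line bundles
with the same set $\Xss(L)$ form a {\it GIT-class}.

The classical theory assumes that $G$ is reductive, that $X$ is normal and
projective, and that $L$ is ample. After the work of I.~Dolgachev and Y.~Hu
\cite{DH} and of M.~Thaddeus \cite{Th}, N.~Ressayre \cite{Re} proved that the
GIT-classes are then the relative interiors of the cones of a finite rational
fan in the ample cone. Inclusions between sets of semistable points correspond
to face relations.

This theorem has been extended to several special situations. For reductive
groups, M.~Halic \cite{Ha} treated affine varieties. F.~Berchtold and J.~Hausen
\cite{BH}, then I.~Arzhantsev and J.~Hausen \cite{AH}, went beyond the ample
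cone, and even to Weil divisors, when the Cox ring of $X$ is finitely generated.
G.~B\'erczi, J.~Jackson and F.~Kirwan \cite{BJK} obtained walls and chambers
for groups with graded unipotent radical, in characteristic zero and for
well-adapted ample linearizations. There are also finiteness theorems for open
sets having a good quotient, due to A.~Bia{\l}ynicki-Birula \cite{BB} and, for
stacks with proper moduli spaces, to X.~Zhang \cite{Zh}.

Here we drop the four classical hypotheses at once, and keep only one of their
consequences. We say that $L$ has {\it semistable reduction} if every arc of $X$
whose generic point is general enough can be moved into $\Xss(L)$ by the group;
see Section~\ref{SecRed}. For example, this holds
\begin{itemize}
\item for $G$ reductive and $X$, $L$ arbitrary, as soon as Mumford's quotient
is non empty and complete;
\item for $G$ arbitrary and $X$ normal, as soon as $\Xss(L)$ is non empty and
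has a complete geometric quotient;
\item for the quotients of normal varieties given by the $\hat U$-theorem of
\cite{BDHK}.
\end{itemize}
Write $[L]$ for the class of $L$ in the group $\NS^G(X)$ of linearized line
bundles modulo algebraic equivalence. Our main result is the following.

\medskip\noindent{\bf Theorem}
{\it Let $G$ be any algebraic group acting on any variety $X$. To each
effective $L$ is attached a convex rational polyhedral cone
$C(L)\subset\NS^G(X)_\RR$, which depends only on $\Xss(L)$, such that:
\begin{enumerate}
\item There are finitely many cones $C(L)$, and $[L]$ lies in the relative
interior of $C(L)$.
\item The cones $C(L)$ such that $L$ has semistable reduction form, with their
faces, a fan.
\item Let $L_0$ and $L$ have semistable reduction. Then
$\Xss(L_0)\subset\Xss(L)$ if and only if $[L]\in C(L_0)$, and
$\Xss(L_0)=\Xss(L)$ if and only if $[L]$ lies in the relative interior of
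$C(L_0)$.
\end{enumerate}}

In the classical setting, the trace of this fan on the ample cone is Ressayre's
fan. One would like to remove the remaining hypothesis, at least for ample line
bundles on projective varieties. We show that this is impossible for {\it every}
non reductive linear group.

\medskip\noindent{\bf Theorem}
{\it A linear algebraic group $G$ is reductive if and only if, on every smooth
projective $G$-variety, the ample linearized line bundles give only finitely
many sets $\Xss(L)$.}
\medskip

This is analogous to V.~Popov's converse to Hilbert's finiteness theorem
\cite{Po}. For reductive groups we also treat the line bundles without
semistable reduction: all the Mumford quotients attached to one cone $C(L)$ are
open subsets of a single separated good quotient (Theorem~\ref{thglue}).

One-parameter subgroups cannot suffice in this generality, since a unipotent
group has none. We use instead weights of arcs, which appear in work of
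X.~Wang \cite{Wa}, S.~Donaldson \cite{Do} and R.~Dervan and R.~Reboulet
\cite{DR}. Our Lemma~\ref{lemsec} is a local form of the principle that
semistable families minimize the height \cite{Wa,WX}. Finiteness comes from the
boundary divisors of a compactification of the graph of the action. Related
compactifications were used by C.~S.~Seshadri \cite{Se} and, for one orbit, in
\cite{BHJ}.

The first section defines the weights and shows that finitely many of them
generate the others. The second introduces the cones $C(L)$, and the third
discusses semistable reduction. The fourth describes the GIT-classes and ends
with the main result, Theorem~\ref{thfan}. The last two sections concern
reductive and non reductive groups respectively, and the paper closes with
examples.

\section{The weights of moves}

Varieties are irreducible, reduced and separated, and their points are closed
points. Algebraic groups are smooth, but need not be connected or affine.
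Reductive groups may be disconnected.

\subsection{Arcs and moves}

Let $K$ be an algebraic closure of $k((t))$, let $v:K^*\to\QQ$ be its valuation
and let $O$ be its valuation ring. An {\it arc} of a variety $V$ is a point
$a\in V(O)\subset V(K)$. Its {\it center} $a(0)$ is the image of the closed
point. An arc lies in $U(O)$, for $U$ open, exactly when $a(0)\in U$. By
normalizing a suitable curve one obtains:
\begin{quote}
(A)\quad For every $x\in V$ and every non empty open $V'\subset V$, there is an
arc with center $x$ which belongs to $V'(K)$.
\end{quote}

\defi A {\it move} is a pair $\tau=(a,g)$ with $a\in X(O)$, $g\in G(K)$ and
$ga\in X(O)$. It goes {\it from} $a(0)$ {\it to} $(ga)(0)$. Its inverse is
$\tau^{-1}=(ga,g^{-1})$. If $\tau'=(ga,h)$ is another move, we put
$\tau'\tau=(a,hg)$.

\subsection{The linear forms $\mu^\bullet(\tau)$}

Let $L\in\Pic^G(X)$, let $\tau=(a,g)$ be a move and put $b=ga$. Choose
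generators $e_a$, $e_b$ of the $O$-modules $a^*L$, $b^*L$. Then $ge_a=c\,e_b$
for some $c\in K^*$, and we set
$$\mu^L(\tau)=-v(c).$$
This number is independent of the choices and additive in $L$. Moreover
\begin{equation}\label{cocycle}
\mu^L(\tau^{-1})=-\mu^L(\tau),\qquad
\mu^L(\tau'\tau)=\mu^L(\tau')+\mu^L(\tau).
\end{equation}
If $a$ is constant and $g=\lambda(t)$ for a one-parameter subgroup $\lambda$,
this is Mumford's weight, with the sign for which semistability reads
$\mu\leq0$.

Let $\sigma$ be an invariant section of $L^{\otimes n}$ on a $G$-stable open set
$U$ such that $a\in U(K)$. Write $\sigma(a)=\alpha e_a^{\otimes n}$ and put
$v_a(\sigma)=v(\alpha)$. From $\sigma(ga)=g\sigma(a)$ we get
\begin{equation}\label{order}
v_{ga}(\sigma)=v_a(\sigma)-n\mu^L(\tau).
\end{equation}

\begin{lemm}\label{lemsec}
Let $\tau$ be a move from $x$ to $y$. Let $n>0$ and
$\sigma\in\Gamma(X,L^{\otimes n})^G$ with $\sigma(x)\neq0$. Then
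$\mu^L(\tau)\leq0$, and
$$\mu^L(\tau)=0\iff\sigma(y)\neq0\iff y\in\Xss(L).$$
\end{lemm}

\pre
Here $v_a(\sigma)=0$, so $-n\mu^L(\tau)=v_{ga}(\sigma)\geq0$, with equality
exactly when $\sigma(y)\neq0$. In that case $y\in\Xss(L)$. Conversely, if
$y\in\Xss(L)$, the inequality also applies to $\tau^{-1}$, whence
$\mu^L(\tau)=0$.
\carre

Two linearized line bundles are {\it algebraically equivalent} if they are
members of a family of linearized line bundles on $X$ over a connected base $S$
of finite type.

\begin{lemm}\label{lemNS}
The number $\mu^L(\tau)$ depends only on the algebraic equivalence class of $L$.
\end{lemm}

\pre
Joining points by chains of curves, we may assume that $S$ is a smooth
irreducible curve. Let $\mathcal L$ be the family. The move $(a,g)$ is defined
over a finite extension $K'$ of $k((t))$, with valuation ring $O'$ and
uniformizer $u$. The scheme $S\times\Spec O'$ is regular and its special fiber
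is the prime divisor $u=0$. So the isomorphism
$a^*\mathcal L\to(ga)^*\mathcal L$ given by $g$ on the generic fiber is, for some
$m\in\ZZ$, the product of $u^m$ and an isomorphism on $S\times\Spec O'$. Hence
$\mu^{\mathcal L_s}(\tau)=-m\,v(u)$ for all $s\in S$.
\carre

Thus each move defines a linear form $\mu^\bullet(\tau)$ on $\NS^G(X)_\RR$.

\subsection{A finiteness result}

\begin{prop}\label{propfini}
There are homomorphisms $\mu_1,\dots,\mu_r:\NS^G(X)\to\ZZ$ and, for all open
$U,V\subset X$, a set $I(U,V)\subset\{1,\dots,r\}$ with the following properties.
\begin{enumerate}
\item Let $i\in I(U,V)$ and let $X'\subset X$ be open and non empty. There is a
move $\tau=(a,g)$ from $U$ to $V$ such that $a\in X'(K)$ and
$\mu^\bullet(\tau)$ is a positive multiple of $\mu_i$.
\item For every move $\tau$ from $U$ to $V$, the form $\mu^\bullet(\tau)$ is a
non negative linear combination of the $\mu_i$ with $i\in I(U,V)$.
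\end{enumerate}
\end{prop}

\pre
Let $Z^\circ$ be the normalization of $G\times X$. It maps to $X\times X$ by
$(g,x)\mapsto(x,gx)$. By Nagata's compactification theorem, followed by
normalization, $Z^\circ$ is a dense open subset of a finite disjoint union $Z$
of normal varieties on which this map extends to a proper morphism
$$(p,q):Z\longrightarrow X\times X.$$
The map $p$ is dominant on each component of $Z$. Let $E_1,\dots,E_r$ be the
prime divisors of $Z$ contained in $Z-Z^\circ$.

The linearization of $L$ gives an isomorphism $p^*L\to q^*L$ on $Z^\circ$. We
view it as a rational section $c_L$ of $q^*L\otimes p^*L^{-1}$ on $Z$, which has
neither zeros nor poles on $Z^\circ$. Put
$$
\mu_i(L)=-\mathrm{ord}_{E_i}(c_L),\qquad
I(U,V)=\{i: E_i\cap p^{-1}(U)\cap q^{-1}(V)\neq\emptyset\}.
$$
An arc $\gamma\in Z(O)\cap Z^\circ(K)$ maps to a point $(g,a)$ of
$(G\times X)(K)$. As $a=p\gamma$ and $ga=q\gamma$ are arcs, $\tau=(a,g)$ is a
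move, and by definition
$$\mu^L(\tau)=-v_\gamma(c_L).$$
Every move arises in this way. Indeed $(g,a)$ lifts to $Z^\circ(K)$ since $K$ is
algebraically closed, and the lift lies in $Z(O)$ since $(p,q)$ is proper.

Let $i\in I(U,V)$. Choose a smooth point $z$ of $Z$ in
$E_i\cap p^{-1}(U)\cap q^{-1}(V)$ which lies on no other $E_j$. Let $e$ be a
local equation of $E_i$ at $z$. For every $L$, the section $c_L$ is
$e^{-\mu_i(L)}$ times a local generator at $z$. By (A) there is an arc $\gamma$
with center $z$ in $(Z^\circ\cap p^{-1}(X'))(K)$. The associated move satisfies
$\mu^L(\tau)=v(\gamma^*e)\,\mu_i(L)$, and $0<v(\gamma^*e)<\infty$. Taking
$U=V=X$, we see by Lemma~\ref{lemNS} that each $\mu_i$ is a homomorphism on
$\NS^G(X)$. The first assertion follows.

Now let $\tau$ be a move from $U$ to $V$, coming from an arc $\gamma$ with
center $z$. Each $E_i$ through $z$ has $i\in I(U,V)$. Suppose that
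$\mu_i(L)\leq0$ for all $i\in I(U,V)$. Since $Z$ is normal, $c_L$ is then
regular at $z$, and so $\mu^L(\tau)\leq0$. Farkas' lemma in $\NS^G(X)_\QQ$ gives
the second assertion.
\carre

We do not need $\NS^G(X)_\RR$ to be finite dimensional. All our cones are
preimages of cones in its quotient by $\bigcap\ker\mu_i$, and faces and relative
interiors are taken in that finite dimensional space.

\section{The cone of a line bundle}

\subsection{Definition and first properties}

\defi For a non empty open set $U\subset X$, put
$$
C(U)=\{l\in\NS^G(X)_\RR:\ \mu^l(\tau)\leq0\text{ for every move $\tau$ from }U\}.
$$
For an effective $L$, put $C(L)=C(\Xss(L))$.

\begin{prop}\label{propcone}
The cones $C(U)$ are rational polyhedral, and finite in number. If $L$ is
effective, $[L]$ lies in the relative interior of $C(L)$.
\end{prop}

\pre
By Proposition~\ref{propfini}, $C(U)$ is defined by the inequalities
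$\mu_i\leq0$ for $i\in I(U,X)$. This proves the first assertion.

By Lemma~\ref{lemsec}, $[L]\in C(L)$. Let $\tau$ be a move from $\Xss(L)$ with
$\mu^L(\tau)=0$. By the same lemma $\tau^{-1}$ is also a move from $\Xss(L)$, so
$\mu^\bullet(\tau)$ vanishes on $C(L)$. Hence each of the finitely many
inequalities defining $C(L)$ is either strict at $[L]$ or an equality on the
whole cone.
\carre

\subsection{A comparison lemma}

\begin{lemm}\label{lemcomp}
Let $L_0$ and $L$ be effective, and assume that $C(L)$ meets the relative
interior of $C(L_0)$. For every move $\tau$ from $\Xss(L_0)$ to $\Xss(L)$, the
form $\mu^\bullet(\tau)$ vanishes on $C(L_0)$. In particular $\tau$ ends in
$\Xss(L_0)$.
\end{lemm}

\pre
The form is non positive on $C(L_0)$. Using $\tau^{-1}$, we see that it is non
negative on $C(L)$. So it vanishes at a point of the relative interior of
$C(L_0)$, hence on all of $C(L_0)$. We conclude by Lemma~\ref{lemsec}.
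\carre

\section{Semistable reduction}\label{SecRed}

\defi An open set $U\subset X$ is {\it full} if there is a non empty open set
$X'\subset X$ such that, for every arc $a\in X(O)\cap X'(K)$, some $g\in G(K)$
satisfies $ga\in U(O)$. A linearized line bundle $L$ {\it has semistable
reduction} if $\Xss(L)$ is full.
\medskip

An open set which contains a full one is full. From (A) we deduce:
\begin{quote}
(B)\quad If $U$ is full, then for every $x\in X$ there is a move from $U$ to $x$.
\end{quote}

\subsection{Complete quotients}

The following lemma is a form of the classical semistable reduction theorem
(see \cite{Se}). We prove it in the generality that we need.

\begin{lemm}\label{lemlift}
Let $\pi:U\to Y$ be a morphism of varieties, where $U$ is a $G$-variety. Assume
that either
\begin{enumerate}
\item $G$ is reductive and $\pi$ is a good quotient, or
\item $U$ is normal and $\pi$ is a geometric quotient.
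\end{enumerate}
If $\xi\in U(K)$ and $\pi(\xi)\in Y(O)$, then $g\xi\in U(O)$ for some
$g\in G(K)$.
\end{lemm}

\pre
Let $K'$ be a finite extension of $k((t))$ over which $\xi$ is defined, with
valuation ring $O'$ and uniformizer $u$. Let $W$ be the closure of the orbit
$G_{K'}\cdot\xi$ in $U\times\Spec O'$. We first show that $W$ meets the special
fiber.

In the first case we may assume that $Y$ and $U=\Spec A$ are affine. By
geometric reductivity, disjoint closed $G$-stable subsets of
$\Spec(A\otimes O')$ are separated by an invariant function
\cite[Appendix to Chapter~1]{GIT}. If $W$ missed the special fiber, there would
thus be $f\in A^G\otimes O'$ such that $1+uf$ vanishes on $W$. This is absurd,
because $f(\xi)\in O'$.

In the second case $Y$ is normal. The dimension of fibers is upper
semicontinuous and that of orbits is lower semicontinuous, so $\pi$ is
equidimensional. By Chevalley's criterion \cite[14.4.4]{EGA}, an equidimensional
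morphism onto a normal variety is universally open. Therefore
$U\times_Y\Spec O'\to\Spec O'$ is open and surjective, and its generic fiber is
dense. That fiber is supported on the orbit of $\xi$, so $W$ meets the special
fiber.

Let $w$ be a closed point of the special fiber of $W$. The orbit is open and
dense in $W$. Hence it contains a prime $\mathfrak p$ of $\cO_{W,w}$ such that
$B=\cO_{W,w}/\mathfrak p$ has dimension one. Then $B/uB$ is finite dimensional
over $k$. Since $O'$ is complete, $B$ is finite over $O'$, and so embeds in $O$
over $O'$. This gives a point of $U(O)$ which belongs to $G(K)\xi$.
\carre

\begin{prop}\label{propfull}
Let $U\subset X$ be a non empty $G$-stable open set, and let $\pi:U\to Y$ be as
in Lemma~\ref{lemlift}. If $Y$ is complete, then $U$ is full. More generally,
this holds if $Y$ is proper over a variety $S$ and the map $U\to S$ extends to
$X$.
\end{prop}

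\pre
Take $X'=U$. If $a\in X(O)\cap U(K)$, the image of $\pi(a)$ in $S$ is an arc. So
$\pi(a)\in Y(O)$ by properness, and Lemma~\ref{lemlift} applies.
\carre

\rem The conclusion of Lemma~\ref{lemlift}, and hence the proposition, is
preserved by taking quotients in stages, because $G(K)\to(G/N)(K)$ is onto for a
closed normal subgroup $N$. The $\hat U$-theorem (\cite{BDHK}; see
\cite[\S2]{BJK}) produces a projective geometric quotient by a normal subgroup
$\hat U$, followed by a projective GIT-quotient by the reductive group
$G/\hat U$. So, for $X$ normal, the linearizations to which it applies have
semistable reduction.

\subsection{Finite generation of invariants}

Conversely, semistable reduction provides a projective quotient for any group.

\begin{prop}\label{propfg}
Let $X$ be complete and let $L$ have semistable reduction. Then the algebra
$R(L)=\bigoplus_{n\geq0}\Gamma(X,L^{\otimes n})^G$ is finitely generated, and
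the morphism $\Xss(L)\to\Proj R(L)$ is surjective.
\end{prop}

\pre
Put $U=\Xss(L)$, and let $X'$ be as in the definition. We claim that every
invariant morphism $\phi$ from $U$ to a variety has closed image. Let
$y\in\overline{\phi(U)}$. The set $\phi(U\cap X')$ contains a non empty open
subset of $\overline{\phi(U)}$. So by (A) there is $a\in(U\cap X')(K)$ such that
$\phi(a)$ is an arc with center $y$. Since $X$ is complete, $a$ is an arc.
Choose $g$ with $ga\in U(O)$. Then $y=\phi((ga)(0))$, which proves the claim.

Let $\sigma_0,\dots,\sigma_m\in R(L)$ have the same degree $d>0$ and no common
zero in $U$. Let $\sigma\in R(L)$ have degree $n>0$. The image of
$[\sigma_0^n:\dots:\sigma_m^n:\sigma^d]:U\to\PP^{m+1}$ is closed and misses
$[0:\dots:0:1]$. So it satisfies a homogeneous equation which is monic in the
last variable. Thus $R(L)$ is integral over $k[\sigma_0,\dots,\sigma_m]$. Its
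fraction field is finitely generated over $k$, since $R(L)$ embeds in $k(X)[T]$.
By finiteness of integral closure, $R(L)$ is a finite module over
$k[\sigma_0,\dots,\sigma_m]$. Finally $U\to\Proj R(L)$ is dominant, hence
surjective by the claim.
\carre

\section{The GIT-classes}

\subsection{Inclusions between sets of semistable points}

\begin{prop}\label{propincl}
Let $L$ and $L_0$ be effective, and let $U$ be a non empty open set.
\begin{enumerate}
\item If $U\subset\Xss(L)$, then $[L]\in C(U)$. The converse holds if $L$ has
semistable reduction.
\item If $L_0$ has semistable reduction and $[L]$ lies in the relative interior
of $C(L_0)$, then $\Xss(L)\subset\Xss(L_0)$.
\item If $L_0$ has semistable reduction and $M\in\Pic^G(X)$, then
$\Xss(L_0^{\otimes n}\otimes M)\subset\Xss(L_0)$ for all large $n$.
\end{enumerate}
\end{prop}

\pre
1. The first statement is Lemma~\ref{lemsec}. For the converse, let $x\in U$. By
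(B) there is a move $\tau$ from $\Xss(L)$ to $x$, and $\mu^L(\tau)\leq0$. Since
$[L]\in C(U)$, also $\mu^L(\tau^{-1})\leq0$. Hence $\mu^L(\tau)=0$, and
$x\in\Xss(L)$ by Lemma~\ref{lemsec}.

2. Let $x\in\Xss(L)$. By (B) there is a move from $\Xss(L_0)$ to $x$. As
$[L]\in C(L)$, Lemma~\ref{lemcomp} gives $x\in\Xss(L_0)$.

3. Take $n>|\mu_i(M)|$ for all $i$, and put $V=\Xss(L_0^{\otimes n}\otimes M)$.
For $i\in I(\Xss(L_0),V)$, Proposition~\ref{propfini}(1) and Lemma~\ref{lemsec}
give
$$\mu_i(L_0)\leq0\leq n\mu_i(L_0)+\mu_i(M).$$
So the integer $\mu_i(L_0)$ is zero. By Proposition~\ref{propfini}(2), every
move $\tau$ from $\Xss(L_0)$ to $V$ has $\mu^{L_0}(\tau)=0$. We conclude by (B)
and Lemma~\ref{lemsec}.
\carre

A line bundle whose class lies in $C(L_0)$ need not have semistable reduction.
For instance, if $G$ is trivial, the only cone is the whole space, and
semistable reduction means semiampleness. On a normal variety, a condition of
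this kind is the only obstruction.

\begin{prop}
Let $X$ be normal, let $L_0$ have semistable reduction and put $U=\Xss(L_0)$.
Let $[L]\in C(L_0)$. Then every invariant section of $L^{\otimes n}$ on $U$,
with $n>0$, extends to $X$. Consequently, $L$ has semistable reduction if and
only if a positive power of $L_{|U}$ is generated by its invariant sections.
\end{prop}

\pre
Suppose that such a section $\sigma$ has a pole along a prime divisor $D$. Let
$X'$ be as in the definition of fullness of $U$. By (A) there is an arc
$a\in(X'\cap U_\sigma)(K)$ centered at a general point of $D$, and then
$v_a(\sigma)<0$. Write $a=gb$ with $b\in U(O)$. By (\ref{order}),
$v_a(\sigma)=v_b(\sigma)-n\mu^L(b,g)\geq0$, a contradiction. So $\sigma$
extends, and the extension is invariant.

The last condition of the statement therefore means that $U\subset\Xss(L)$. This
inclusion implies that $\Xss(L)$ is full, and the converse is
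Proposition~\ref{propincl}(1).
\carre

\subsection{The intersection of two cones}

\begin{prop}\label{propface}
Let $U$ and $V$ be non empty open sets. If $U$ is full, then $C(U)\cap C(V)$ is
a face of $C(U)$.
\end{prop}

\pre
Let $F$ be the set of $l\in C(U)$ such that $\mu^l(\tau)=0$ for all moves $\tau$
from $U$ to $V$. These forms are non positive on the polyhedral cone $C(U)$, so
$F$ is a face of it. They are non negative on $C(V)$, so
$C(U)\cap C(V)\subset F$.

Conversely, let $l\in F$ and $i\in I(V,X)$. We must show that $\mu_i(l)\leq0$.
Let $X'$ be as in the definition of fullness of $U$. By
Proposition~\ref{propfini}(1), $\mu_i$ is a positive multiple of
$\mu^\bullet(\tau')$ for a move $\tau'=(a,h)$ from $V$ with $a\in X'(K)$. Write
$a=gb$ with $b\in U(O)$. Then $\tau=(b,g)$ is a move from $U$ to $V$, and
$\tau'\tau$ is a move from $U$. By (\ref{cocycle}),
$$\mu^l(\tau')=\mu^l(\tau'\tau)-\mu^l(\tau)=\mu^l(\tau'\tau)\leq0.$$
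Hence $l\in C(V)$.
\carre

\subsection{The fan}

By a {\it fan} we mean a finite family of convex rational polyhedral cones,
stable under taking faces, in which any two cones meet along a common face. The
cones may contain lines. We can now prove the first theorem of the introduction.

\begin{theo}\label{thfan}
Let an algebraic group $G$ act on a variety $X$.
\begin{enumerate}
\item The cones $C(L)$, for $L$ effective, are rational polyhedral and finite in
number. The class $[L]$ lies in the relative interior of $C(L)$.
\item The cones $C(L)$ such that $L$ has semistable reduction form, with their
faces, a fan in $\NS^G(X)_\RR$.
\item Let $L_0$ and $L$ have semistable reduction. Then
$$
\Xss(L_0)\subset\Xss(L)\iff[L]\in C(L_0)\iff C(L)\text{ is a face of }C(L_0).
$$
Moreover $\Xss(L_0)=\Xss(L)$ if and only if $[L]$ lies in the relative interior
of $C(L_0)$.
\end{enumerate}
In particular, the line bundles with semistable reduction give finitely many
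sets $\Xss(L)$, and for them $\Xss(L)$ depends only on $[L]$.
\end{theo}

\pre
The first assertion is Proposition~\ref{propcone}. By
Proposition~\ref{propface}, two of the cones $C(L)$ in the second assertion meet
along a common face. The same is then true of their faces, so we have a fan.

In the third assertion, the first equivalence is
Proposition~\ref{propincl}(1). If $\Xss(L_0)\subset\Xss(L)$, then
$C(L)\subset C(L_0)$, so $C(L)$ is a face of $C(L_0)$ by
Proposition~\ref{propface}. This in turn implies $[L]\in C(L_0)$. If the two
sets are equal, then $C(L)=C(L_0)$, and $[L]$ lies in the relative interior of
this cone. The converse follows from Proposition~\ref{propincl}(1) and (2).
\carre

\rem 1. Let $G$ be reductive and let $X$ be normal and projective. Effective
ample line bundles have semistable reduction by Proposition~\ref{propfull}. By
the Hilbert--Mumford criterion, an ample $L$ whose class lies in some $C(L_0)$
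is effective. So the cones which our fan cuts on the ample cone have the same
rational points as the cones of \cite{Re}. All being rational polyhedral, they
coincide.

2. Theorem~\ref{thfan} also holds for line bundles on an irreducible algebraic
stack $\mathcal X$ of finite type over $k$ with affine diagonal. Invariant
sections become global sections, and a move is a pair of arcs together with an
isomorphism over $K$. Only the construction of $Z$ changes. Choose a smooth
surjection $W\to\mathcal X$ with $W$ affine, let $Z^\circ$ be the normalization
of $W\times_{\mathcal X}W$, and compactify it over $W\times W$. By smoothness,
all components of $W$ and of $Z^\circ$ dominate $\mathcal X$, which gives (A)
and Proposition~\ref{propfini}(1). Since $O$ is strictly henselian, arcs lift to
$W$. So every move comes from an arc of $Z$, which gives
Proposition~\ref{propfini}(2).

\section{Actions of reductive groups}

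In this section $G$ is reductive and $X$ is any $G$-variety. Let $\Xaff(L)$ be
the union of those sets $X_\sigma$ in the definition of $\Xss(L)$ which are
affine. This is Mumford's set of semistable points. It has a quasi-projective
good quotient \cite[Theorem~1.10]{GIT}.

\subsection{Line bundles with a complete quotient}

The next proposition shows that Theorem~\ref{thfan} governs all complete Mumford
quotients, and that these persist under small effective perturbations. The
second part combines Proposition~\ref{propincl} with the usual relative
construction of quotients (compare \cite{Th}).

\begin{prop}
Assume that $\Xaff(L)$ is non empty and has a complete quotient. Then:
\begin{enumerate}
\item $L$ has semistable reduction and $\Xss(L)=\Xaff(L)$.
\item Let $M\in\Pic^G(X)$ and $L_n=L^{\otimes n}\otimes M$. For large $n$ we
have $\Xss(L_n)=\Xaff(L_n)$, and this set is empty or has a complete quotient.
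\end{enumerate}
\end{prop}

\pre
The set $U=\Xaff(L)$ is full by Proposition~\ref{propfull}. Let $y\in\Xss(L)$.
By (B) there is a move to $y$ from one of the affine sets $X_\sigma$. By
Lemma~\ref{lemsec}, $y\in X_\sigma$. This proves the first assertion.

Let $\pi:U\to Y$ be the quotient. Cover $U$ by finitely many affine sets
$U_j=X_{\sigma_j}$, with $\sigma_j\in\Gamma(X,L^{\otimes d})^G$. Let $U'$ be the
union of the affine sets $(U_j)_s$, for $s\in\Gamma(U_j,M^{\otimes m})^G$ and
$m>0$. The $\cO_Y$-algebra $\bigoplus_{m\geq0}(\pi_*M_{|U}^{\otimes m})^G$ is of
finite type. Its Proj is a good quotient of $U'$, and is complete.

Finitely many sets $(U_j)_s$ cover $U'$. For large $n$, each corresponding
$s^d\sigma_j^{mn}$ extends to an invariant section of $L_n^{\otimes md}$ which
vanishes outside $U_j$. Hence $U'\subset\Xaff(L_n)$. On the other hand,
$\Xss(L_n)\subset U$ for large $n$, by Proposition~\ref{propincl}(3). If
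$\sigma\in\Gamma(X,L_n^{\otimes m})^G$, then $\sigma^d/\sigma_j^{mn}$ is an
invariant section of $M^{\otimes md}$ on $U_j$. Hence $\Xss(L_n)\subset U'$.
\carre

\subsection{Arbitrary line bundles}

\begin{theo}\label{thglue}
Let $C$ be one of the finitely many cones $C(L)$, and let $X_C$ be the union of
the sets $\Xaff(L)$ for all effective $L$ with $C(L)=C$. Then $X_C$ has a
separated good quotient $Y_C$. Each of these sets $\Xaff(L)$ is the preimage of
an open subset of $Y_C$, which is therefore $\Xaff(L)\quot G$.
\end{theo}

\pre
The set $X_C$ is covered by affine sets $X_\sigma$. Let $X_\sigma$ and
$X_{\sigma'}$ be two of them, non empty, coming from $L$ and $L'$. Put
$V=X_\sigma\cap X_{\sigma'}$. By Lemma~\ref{lemcomp}, a move between $X_\sigma$
and $X_{\sigma'}$ has weight zero for both $L$ and $L'$. Lemma~\ref{lemsec},
applied to the move and to its inverse, gives:
\begin{equation}\label{ends}
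\text{every move between $X_\sigma$ and $X_{\sigma'}$ has both ends in $V$.}
\end{equation}

If $y\in\overline{Gx}$, then (A), applied to a component of $\overline{Gx}$,
gives a move from $x$ to $y$. So by (\ref{ends}), $V$ contains the closure in
$X_\sigma$ of each of its orbits. Thus $V$ contains the closed orbit of every
fiber of $X_\sigma\to X_\sigma\quot G$ which it meets. Being open and
$G$-stable, it contains the whole fiber. The same holds in $X_{\sigma'}$.
Therefore $V\quot G$ is open in both $X_\sigma\quot G$ and
$X_{\sigma'}\quot G$. The affine quotients glue to a good quotient $X_C\to Y_C$
in which every $X_\sigma$ is saturated.

To prove that $Y_C$ is separated, we show that $V\quot G$ is closed in
$X_\sigma\quot G\times X_{\sigma'}\quot G$. By (A), a point of its closure is
the center of an arc $\eta$ of the product which belongs to $(V\quot G)(K)$.
Lift $\eta$ to $\xi\in V(K)$. By Lemma~\ref{lemlift} there are $g$, $g'$ with
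$g\xi\in X_\sigma(O)$ and $g'\xi\in X_{\sigma'}(O)$. By (\ref{ends}),
$g\xi\in V(O)$. So the center of $\eta$ lies in $V\quot G$.
\carre

\section{Actions of non reductive groups}

\subsection{Base loci as sets of unstable points}\label{SecBase}

Let $G$ be a non reductive linear algebraic group. By a theorem of M.~Nagata and
T.~Miyata \cite{NM}, $G$ is not geometrically reductive. That is, there are a
finite dimensional $G$-module $V$ and a fixed vector $v_0\neq0$ at which every
homogeneous invariant polynomial of positive degree vanishes. We use $V$ to make
the base loci of an arbitrary variety appear inside an ample cone. For $G=\Ga$,
the construction is related to J.~Winkelmann's description of rings of
invariants \cite{Wi}.

Let $Y$ be a smooth projective variety of positive dimension, with the trivial
action. Choose a very ample line bundle $A$ on $Y$ and two sections $f_1,f_2$
whose common zero set has codimension at least two. Let $Y^\circ$ be the
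complement of that set. Let $\cE$ be the kernel of the equivariant surjection
$$
(V^*\otimes A^{\otimes2})\oplus A\oplus A\longrightarrow A^{\otimes2},\qquad
(w,a_1,a_2)\longmapsto w(v_0)-f_1a_1-f_2a_2.
$$
It is a $G$-vector bundle. Forgetting the action, it is isomorphic to
$(v_0^\perp\otimes A^{\otimes2})\oplus A\oplus A$. So
$$\rho:X=\Proj(\Sym\cE)\longrightarrow Y$$
is a smooth projective $G$-variety, on which $\cO_X(1)$ is ample and linearized.

The projection $\cE\to A\oplus A$ is onto, and defines a closed subvariety
$F\simeq Y\times\PP^1$ of $X$. The section $z=(0,f_2,-f_1)$ of $\cE$ is an
invariant section of $\cO_X(1)$. Put $F_z=F\cap X_z$; then $\rho(F_z)=Y^\circ$.

For $M\in\Pic(Y)$, let $\mathbf B(M)$ be the set of common zeros of all sections
of the positive powers of $M$. For $m>0$, put
$L_{m,M}=\cO_X(m)\otimes\rho^*M$. It is ample for large $m$.

\begin{prop}\label{propbase}
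We have $\Xss(L_{m,M})\cap F=F_z-\rho^{-1}(\mathbf B(M))$.
\end{prop}

\pre
The invariant sections $z^{mn}h$, for $h\in\Gamma(Y,M^{\otimes n})$, show that
the right side is contained in the left.

Let $y\in Y^\circ$ and identify $A_y$ with $k$. Choose $e=(e_1,e_2)\in k^2$ with
$f_1(y)e_1+f_2(y)e_2=1$. The map $w\mapsto(w,w(v_0)e)$ embeds $V^*$
equivariantly in $\cE_y$, and $\cE_y=V^*\oplus kz(y)$. Hence
\begin{equation}\label{fiber}
(\Sym^j\cE_y)^G=\bigoplus_{i=0}^j(\Sym^iV^*)^G\,z(y)^{j-i}.
\end{equation}
The projection $\cE_y\to k^2$ sends $P\in(\Sym^iV^*)^G$ to $P(v_0)e^i$, which is
zero for $i>0$.

Now let $\sigma$ be an invariant section of $L_{m,M}^{\otimes n}$. Its
restriction to $F$ is a section of $\Sym^{mn}(A\oplus A)\otimes M^{\otimes n}$
on $Y$. We have just seen that, at each point of $Y^\circ$, it lies in the line
subbundle $z^{mn}M^{\otimes n}$. So it equals $z^{mn}h$ for a section $h$ of
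$M^{\otimes n}$ on $Y^\circ$. As $Y-Y^\circ$ has codimension at least two, $h$
extends to $Y$. This gives the other inclusion.
\carre

\subsection{A characterization of reductive groups}

\begin{theo}\label{thred}
For a linear algebraic group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is reductive.
\item On every projective $G$-variety, every effective ample linearized line
bundle has semistable reduction.
\item On every smooth projective $G$-variety, the ample linearized line bundles
give finitely many sets $\Xss(L)$.
\end{enumerate}
\end{theo}

\pre
Proposition~\ref{propfull} shows that (1) implies (2), and Theorem~\ref{thfan}
shows that (2) implies (3).

Suppose that $G$ is not reductive. Let $Y$ be the blow-up of $\PP^2$ at the nine
base points of a general pencil of cubics. The reducible cubics have codimension
two, so all fibers of the elliptic fibration $Y\to\PP^1$ are irreducible. By the
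Shioda--Tate formula, its group of sections has rank $10-2=8$. Thus there are
infinitely many sections $D$. Each has $D^2=-1$, so $\mathbf B(\cO(D))=D$.

Let $X$ be the variety of Section~\ref{SecBase}. For each $D$, choose $m$ such
that $L_{m,\cO(D)}$ is ample. By Proposition~\ref{propbase},
$$\rho\big(\Xss(L_{m,\cO(D)})\cap F\big)=Y^\circ-D.$$
These sets are pairwise distinct, since $Y-Y^\circ$ is finite. So (3) fails.
\carre

\subsection{Examples}

\noindent{\bf The affine group of the line.}
Let $G$ be the group of maps $(x,y)\mapsto(x+by,ay)$ of $V=k^2$, with $a\neq0$,
and let $v_0=(1,0)$. There is a dense orbit, so only the term $i=0$ occurs in
(\ref{fiber}). The proof of Proposition~\ref{propbase} then applies on all of
$X$, and gives
$$
R(L_{m,M})\simeq\bigoplus_{n\geq0}\Gamma(Y,M^{\otimes n}),\qquad
\Xss(L_{m,M})=X_z-\rho^{-1}(\mathbf B(M)).
$$
For the line bundles used in Theorem~\ref{thred}, $R(L)$ is a polynomial ring in
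one variable, and $\Proj R(L)$ is a point. So, in Theorem~\ref{thfan},
semistable reduction cannot be replaced by the two conclusions of
Proposition~\ref{propfg}.

\medskip\noindent{\bf A GIT-class which is not relatively open.}
Let $G=\Ga$ be the subgroup $a=1$ of the previous group. Take $Y=\PP^1$ and
$A=\cO(1)$, so that $X$ is a threefold. The line bundle $L=L_{m,\cO(d)}$ is ample
exactly when $m>0$ and $m+d>0$. The line $v_0^\perp$ gives an invariant section
$s$ of $L_{1,\cO(-2)}$ with zero set $F$. For $L$ ample, the sections $s^mh$ with
$h\in\Gamma(\PP^1,\cO(2m+d))$ show that $X-F\subset\Xss(L)$. By
Proposition~\ref{propbase}, the ample cone has two GIT-classes, given by $d<0$
and $d\geq0$. The second is not the relative interior of a cone.

\medskip\noindent{\bf Points on the line up to translation.}
Let $\Ga$ act diagonally by translations on $X=(\PP^1)^n$. The linearized line
bundles are the $L_w=\cO(w_1,\dots,w_n)$. We claim that the fan of
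Theorem~\ref{thfan} consists of the faces of the $n$ cones
$$C_i=\Big\{w\in\RR^n:\ w_i\geq\sum_{j\neq i}|w_j|\Big\}.$$

The open set $U_i=\{x_i\neq\infty\}$ is $\Xss(L_{e_i})$, where $e_i$ is the
$i$-th basis vector. It is full, since $a\in K^n$ can be translated by $-a_i$.
For $c\in K$ put $h(c)=\max(0,-v(c))$. Applying (\ref{order}) to the equations
of the divisors $x_j=\infty$, we find for $a\in K^n$
$$\mu^{L_w}(a,g)=\sum_jw_j\big(h(a_j)-h(a_j+g)\big).$$
If $a_i\in O$, the $i$-th difference is $-h(g)$, and the others have absolute
value at most $h(g)$. By Proposition~\ref{propfini} these moves suffice to define
$C(U_i)$. Hence $C_i\subset C(U_i)$.

Let $U$ be an open set containing a point $x$ whose only finite coordinate is
$x_i$. Take $g=t^{-1}$ and $a_i=x_i$. Let each other $a_j$ be $-g$ or
$t^{-\epsilon}$, for a small rational $\epsilon>0$. The $j$-th difference is then
$1$ or $\epsilon-1$. Letting $\epsilon$ tend to $0$ gives $C(U)\subset C_i$. In
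particular $C(U_i)=C_i$.

Finally, let $U$ be full. Consider the arc $a_j=c_j/t+d_j$, where the $c_j\in k$
are distinct and $d\in X'\cap k^n$. The center of any translate has at most one
finite coordinate. Being open, $U$ thus contains a point with exactly one finite
coordinate, say $x_i$. So $C(U)\subset C_i$, and $C(U)$ is a face of $C_i$ by
Proposition~\ref{propface}. This proves the claim.

For $n=2$, the fan covers the ample cone and has a wall $w_1=w_2$, although the
group has no non trivial one-parameter subgroup. For $n\geq3$, the effective
ample line bundle $\cO(1,\dots,1)$ lies outside the fan, so it does not have
semistable reduction.

\end{document}
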